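# Ground state and stability limit of the interchain spin waves in the dipolar chain magnet CsNiF₃

Claude

*Autonomous unpublished manuscript*

**Abstract.** The collinear antiferromagnetic order of CsNiF₃ is studied with the untruncated dipolar interaction. Up to explicitly bounded corrections, the interchain dipole tensor is a combination of Weierstrass functions. This gives the spin wave dispersion in closed form and allows it to be controlled in the whole Brillouin zone. The six collinear states are proved to be the only classical ground states for $-59\ \mathrm{mK}\le J'/k_B\le-3\ \mathrm{mK}$, for any sample shape. Their spin waves remain stable down to $J'/k_B\approx-79$ mK, which corrects both earlier limits, $-92$ mK and $-59$ mK. For line dipoles the two Luttinger–Tisza thresholds are found exactly, and the collinear states are proved to remain the ground states beyond both. The upper threshold is therefore not the transition to an incommensurate phase that it has been taken for.

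## I. INTRODUCTION

In CsNiF₃ the Ni²⁺ spins ($S=1$, $g=2.25$) form ferromagnetic easy-plane chains with spacing $c/2=2.6$ Å. The chains stand on a triangular lattice with $a=6.21$ Å. Below $T_N=2.67$ K the moments point along a row of neighboring chains and reverse from one row to the next. The three row directions and time reversal give six such collinear states. The Hamiltonian is [1]

$$H=-2J\sum_i{\bf S}_i{\bf S}_{i+1}+A\sum_l(S^z_l)^2-\sum_{l\ne l'}\big(J'_{ll'}\delta^{\alpha\beta}+A^{\alpha\beta}_{ll'}\big)S^\alpha_lS^\beta_{l'} .\tag{1}$$

Here $i$ runs along the chains, $J'_{ll'}=J'$ for nearest neighbors in a layer, and $A^{\alpha\beta}_{ll'}=\frac12(g\mu_B)^2\partial_\alpha\partial_\beta|{\bf x}|^{-1}$ at ${\bf x}={\bf x}_l-{\bf x}_{l'}$. With $k_B=1$, the competition between the two interchain couplings is measured by

$$\kappa=-J'/D,\qquad D=2(g\mu_B)^2/a^2c=31.45\ \mathrm{mK}.\tag{2}$$

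Baehr *et al.* [1] fitted linear spin wave theory to the measured interchain dispersion. They obtained $J'=-24.7$ mK and $A=3.3$ K, while $J=11.8$ K was known. From two wave vectors they derived the stability range $-92\ \mathrm{mK}<J'<-3$ mK, which is a necessary condition only.

Pich and Schwabl [2] then evaluated numerically the largest eigenvalue of the interaction at $q_z=0$, following the Luttinger–Tisza method [3]. They found a ferromagnet for $\kappa<0.20$ and collinear order up to $\kappa=1.88$. There they predicted a continuous transition to an incommensurate phase of the kind discussed by Shiba and Suzuki [4], and they placed the spin wave instability at the same value. The method respects the fixed spin length only on average, however, and the maximum over the zone was not established analytically. Rigorous results for dipoles on the cubic lattice [5] rely on reflection positivity, which is not used here.

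The purpose of this work is to settle these questions by proof. We keep the lattice constants of CsNiF₃ and assume $J\ge200D$ and $A\ge50D$. The measured values are $375D$ and $105D$. We show the following.

1. For $0.095\le\kappa\le1.88$ the six collinear states are the only classical ground states of Eq. (1).
2. Their spin waves are stable in the whole three-dimensional zone for $0.095\le\kappa\le2.51$, and unstable for $\kappa\ge2.53$.
3. For line dipoles the collinear states attain the Luttinger–Tisza bound exactly when $\kappa_-\le\kappa\le\kappa_+$, with $\kappa_\pm$ given by Eq. (10). They remain the only ground states on a strictly larger open interval.

## II. THEORY

Lengths are in units of $a$. We write $d=c/2a=0.4187$, $h=\sqrt3/2$ and $b=\pi/h=3.62760$. The symbols $\epsilon$ and $C$ denote positive constants that may change from line to line. Standard properties of the Weierstrass and Bessel functions are taken from Ref. [6].

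### A. Excitation spectrum

The chains sit at the points $\omega$ of $\Lambda=\mathbb Z+\mathbb Ze^{i\pi/3}$. A wave vector consists of ${\bf q}=(t,\theta/h)$ and the phase $q_z$ per layer. The zone center is $\Gamma$, the corner K is $(t,\theta)=(2\pi/3,\pi)$, and the point M $=(0,\pi)$ describes the state with moments along $x$. The Fourier transformed interaction is

$$L=2J\cos q_z-A\hat z\hat z-D\kappa\gamma+A_{{\bf q},q_z},\qquad \gamma=2\cos t+4\cos\tfrac t2\cos\theta .$$

Put $\lambda=L^{xx}(\mathrm M,0)$ and $Q=(\lambda-L)/D$. For any sample of $N$ classical spins $S{\bf s}_l$, with $|{\bf s}_l|=1$ inside and ${\bf s}_l=0$ outside, Parseval's identity gives

$$H+NS^2\lambda=DS^2\langle{\bf s},Q{\bf s}\rangle .\tag{3}$$

The point ${\bf q}=0$ has measure zero, so no demagnetizing factor has to be chosen.

At $q_z=0$ the $z$ component decouples. Poisson summation along the chains gives the blocks

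$$A_\perp=D(-\alpha+[W]+R),\qquad A^{zz}=D(2\alpha-\mathrm{tr}R).\tag{4}$$

The constant $\alpha=d^{-2}\sum n^{-3}=6.857$ comes from a spin's own chain, and

$$W={\sum_\omega}'\frac{e^{i{\bf q}\cdot\omega}}{\bar\omega^2},\qquad [W]=\begin{pmatrix}\mathrm{Re}W&\mathrm{Im}W\\ \mathrm{Im}W&-\mathrm{Re}W\end{pmatrix},\qquad R={\sum_\omega}'R_\omega\cos{\bf q}\cdot\omega .\tag{5}$$

Here $R_\omega=\sum_{m\ge1}k_m^2\{K_0(k_m|\omega|)+K_2(k_m|\omega|)[\omega/\bar\omega]\}$ with $k_m=2\pi m/d$. Since $k_1>15$ and $K_0\le K_2\le K_{5/2}$, the norm of $R_\omega$ is below $5.5\times10^{-5}$ for nearest neighbors. It is below $10^{-9}$ for second neighbors and decays exponentially. Hence

$${\sum_\omega}'|\omega|^2\|R_\omega\|<3.4\times10^{-4}.\tag{6}$$

By the *line-dipole model* we mean planar spins, constant along each chain, with $R=0$.

The sum $W$ is an Eisenstein–Kronecker series [7], and Tkachenko used elliptic functions for the corresponding sums in vortex lattices [8]. We derive the form needed here. Let $\wp$ and $\zeta$ be the Weierstrass functions of $\Lambda$, and $u=(\theta+iht)/2\pi$. The function $Z=\zeta(u)-b\bar u$ is doubly periodic, and

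$$W=\tfrac12(\wp-Z^2).\tag{7}$$

To see this, note that $e^{i{\bf q}\cdot\omega}=e^{b(u\omega-\bar u\bar\omega)}$, so that $\partial_{\bar u}^2W=b^2(h\delta-1)$ on the torus. The right side of Eq. (7) obeys the same equation, because its only singular term is $b\bar u/u$. The difference is therefore constant. It vanishes because both sides acquire the same nontrivial phase under a $60^\circ$ rotation.

At half periods $Z=0$. Thus

$$w\equiv W(\mathrm M)=\tfrac12\wp(\tfrac12)=\frac{\Gamma(1/3)^6}{2^{11/3}\pi^2}=2.94917 .$$

With $u=\sqrt r\,e^{i\varphi}$ and $G_n=\sum'\omega^{-6n}$, the Laurent series of $\zeta$ gives

$$\begin{gathered}W=e^{-2i\varphi}\sum_{n\ge0}c_ne^{6in\varphi},\qquad c_0=b-\tfrac12b^2r,\\ c_n=\tfrac12r^{3n-1}\Big[(6n+1-2br)G_n-\sum_{k=1}^{n-1}G_kG_{n-k}\Big].\end{gathered}\tag{8}$$

Here $G_1=8w^3/35=5.86303$ and $G_2=25G_1^2/143=6.00964$. The sites beyond the nearest neighbors give $|G_n-6|\le0.01\times27^{2-n}$ for $n\ge2$. The bracket thus lies within 2 of the value $42-12br$ that it would take if all $G_n$ were 6. In the whole zone ($r\le1/3$) *all $c_n$ are therefore positive*, and $c_n\le22r^{3n-1}$ for $n\ge1$.

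The dispersion of Ref. [1] reads $E_{\bf q}=2SD[Q^{yy}({\bf q})Q^{zz}({\bf q}+\mathrm M)]^{1/2}$. It now becomes

$$E_{\bf q}=2SD\sqrt{\Big(w+\kappa(\gamma_{\bf q}+2)+\tfrac12\mathrm{Re}(\wp-Z^2)\Big)\Big(\frac AD-3\alpha+w+\kappa(\gamma_{{\bf q}+\mathrm M}+2)\Big)} .\tag{9}$$

By Eq. (6), each factor under the root is accurate to about $10^{-3}$.

### B. Lowest eigenvalue in the hexagonal plane

For line dipoles the lowest eigenvalue of $Q$ is

$$\sigma_\kappa=w+\kappa(\gamma+2)-|W| .$$

By symmetry it suffices to study the triangle $\Gamma$MK. We write $\xi={\bf q}-\mathrm M$. The function $\gamma+2=4\cos\frac t2(\cos\frac t2+\cos\theta)$ changes sign on the altitude MF drawn to the side $\Gamma$K. Thus $\sigma_\kappa$ increases with $\kappa$ in $T_1=\Gamma$MF and decreases in $T_2=$ KMF. We first treat the edges $\Gamma$M and MK. Then we show that moving away from them along circles about $\Gamma$ and K cannot lower $\sigma_\kappa$.

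**The two edges.** At $u=\frac12+v$, Eq. (7) gives $2W=2w+12w^2v^2-(2wv+b\bar v)^2+O(|v|^4)$. To second order, $W=w+2\kappa_-(\pi-\theta)^2$ on $\Gamma$M and $W=w-\kappa_+t^2/2$ on MK, where

$$\kappa_-=\frac{12w^2-(2w+b)^2}{16\pi^2}=0.08630,\qquad \kappa_+=\frac{3[12w^2-(2w-b)^2]}{16\pi^2}=1.88486 .\tag{10}$$

Outside $[\kappa_-,\kappa_+]$ the function $\sigma_\kappa$ is therefore negative near M.

Poisson summation along the rows gives, for $0\le t\le2\pi$ and $t_j=t+2\pi j$,

$$\mathrm{Re}W=\frac{\pi^2}3-\pi t+\frac{t^2}2-2\pi\sum_{j\in\mathbb Z}|t_j|\,\mathrm{Re}\frac1{(-1)^je^{h|t_j|+i\theta}-1}.\tag{11}$$

For real $Y$ with $|Y|>1$, the quantity $2\,\mathrm{Re}(Ye^{i\theta}-1)^{-1}=-1+(Y^2-1)/(Y^2+1-2Y\cos\theta)$ is strictly convex in $\cos\theta$. Hence $\mathrm{Re}W$ is strictly concave in $\cos\theta$ at fixed $t$.

On $\Gamma$M, $W$ is real. Its slope with respect to $\cos\theta$ is $4\kappa_-$ at M and, by Eq. (8), $1/3$ at $\Gamma$. So $w\le W\le b$ there, and

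$$\sigma_\kappa\ge4(\kappa-\kappa_-)(1+\cos\theta)+\epsilon(1+\cos\theta)^2\qquad\text{on }\Gamma\mathrm M.\tag{12}$$

On MK, $W$ is real and nonnegative, as shown below. Equation (11) becomes $W=\pi^2/3+t^2/2-\pi t\tanh(ht/2)-U$, with the even function

$$U(t)=2\pi\sum_{j\ne0}\sum_{m\ge1}(-1)^{(j+1)m}|t_j|e^{-mh|t_j|}.$$

The fourth derivative of $xe^{-mhx}$ is $(mh)^3(mhx-4)e^{-mhx}$, and $h|t_j|\ge b$. In $U''''$ the term $j=-1$, $m=1$ is at least $-0.041$. The other negative terms have even $j$ and total less than $0.009$ in magnitude. With $U''''\ge-0.05$ and $\tanh x\ge x-x^3/3$ we obtain $w-W\ge\kappa_+t^2/2-0.088t^4$. The Taylor series of $\gamma$ gives

$$-(\gamma+2)\le\frac{t^2}2-\frac{7t^4}{96}+\frac{31t^6}{11520}\le\frac{t^2}2-0.061t^4 .$$

Therefore

$$\sigma_{\kappa_+}\ge0.02\,t^4\qquad\text{on MK}.\tag{13}$$

**Circles about $\Gamma$.** For real $a_n$ with sum $\Sigma>0$, squaring shows that

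$$\Big|\sum a_ne^{in\phi}\Big|\le\Sigma-\frac1\Sigma\sum_{m<n}a_ma_n\big(1-\cos(n-m)\phi\big).\tag{14}$$

We also use $1-\cos n\phi\le n^2(1-\cos\phi)$.

Let ${\bf q}\in T_1$, so that $r\le1/4$, and let ${\bf q}'$ be the point of $\Gamma$M with $|{\bf q}'|=|{\bf q}|$. We have $c_0>1.98$, $c_1>15r^2$ and $\sum c_n=W({\bf q}')\le b$. Since all $c_n$ are positive, Eq. (14) gives

$$|W({\bf q})|\le W({\bf q}')-8r^2(1-\cos6\varphi).$$

The Jacobi–Anger expansion is $\gamma=6J_0+12\sum_{n\ge1}J_{6n}\cos6n\varphi$, with argument $|{\bf q}|=2b\sqrt r$. From $|J_n(x)|\le(x/2)^n/n!$ we get $\gamma({\bf q}')-\gamma({\bf q})\le39r^3(1-\cos6\varphi)$. As $39r^3\le10r^2$,

$$\sigma_\kappa({\bf q})\ge\sigma_\kappa({\bf q}')\qquad(0\le\kappa\le0.8).\tag{15}$$

**Circles about K.** Write $u=u_K-iv$ and $v=\rho e^{i\psi}$, so that M lies at $v=\rho_0=1/(2\sqrt3)$. In $T_2$ we have $x\equiv\rho/\rho_0\le1$. Threefold symmetry makes $\wp$ and $Z$ vanish at K.

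The function $f(v)=\wp(u)$ obeys $f''=-6f^2$, and $\eta=f'(0)=\sqrt{32w^3}=28.650$. It is concave on $[0,\rho_0]$, so $f(\rho)\ge2wx$. Its series is $f=\eta v\sum f_n(-\eta v^3)^n$, where

$$n(3n+1)f_n=2\sum_{k+l=n-1}f_kf_l,\qquad f_0,\dots,f_3=1,\ \tfrac12,\ \tfrac17,\ \tfrac1{28}.$$

Induction gives $0<f_n\le(n+1)4^{-n}$.

Equation (7) reads $2W=f+(\int_0^vf-b\bar v)^2$. In particular $2W\ge2wx$ on MK. Expanding gives $2We^{-i\psi}=\sum_{n\ge-1}\beta_ne^{3in\psi}$, with $\beta_{-1}=b^2\rho^2$ and, for $n\ge0$,

$$\beta_n=\eta\rho(-\eta\rho^3)^n\Big[f_n-\sum_{k+l=n-1}\frac{f_kf_l}{(3k+2)(3l+2)}-\frac{2b\rho^2f_n}{3n+2}\Big].\tag{16}$$

For $n=0,\dots,3$ the brackets are $1-b\rho^2$, $\frac14-\frac{b\rho^2}5$, $\frac3{70}-\frac{b\rho^2}{28}$ and $\frac{11}{1400}-\frac{b\rho^2}{154}$. In general the bracket is a difference of two numbers in $[0,(n+1)4^{-n}]$. With $b\rho_0^2=0.3023$, $\eta\rho_0<8.271$ and $\eta\rho_0^3<0.6893$ we find

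$$\begin{gathered}0\le\beta_{-1}\le1.10,\quad 0\le\beta_0\le5.78,\quad -1.43x^4\le\beta_1\le0,\quad 0\le\beta_2\le0.17,\\ |\beta_3|\le0.0213x^4,\qquad |\beta_n|\le8.271(n+1)(0.1724)^nx^4\quad(n\ge4).\end{gathered}$$

It follows that $\sum|\beta_n|\le8.55$ and $\sum_{n\ge3}(n+1)^2|\beta_n|\le1.63x^4$. Only negative products raise the bound (14). Weighted with $(n-m)^2$, their magnitudes total at most

$$\big[1.43(4\times1.10+5.78+0.17)+8.55\times1.63\big]x^4<28.8x^4 .$$

Let ${\bf q}''$ be the point of MK with the same $\rho$. Since $\sum\beta_n\ge2wx$,

$$|W({\bf q})|\le W({\bf q}'')+2.45x^3(1-\cos3\psi).$$

About K one has $\gamma=-3J_0-6\sqrt3J_3\cos3\psi+6J_6\cos6\psi+\dots$, with argument $2\pi x/3$. The remaining coefficients are at most 12 in magnitude. Using $J_3(2y)\ge y^3(1-y^2/4)/6$ and the upper bound on $|J_n|$, we get $\gamma({\bf q})-\gamma({\bf q}'')\ge1.39x^3(1-\cos3\psi)$. As $1.8\times1.39>2.45$,

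$$\sigma_\kappa({\bf q})\ge\sigma_\kappa({\bf q}'')\qquad(\kappa\ge1.8).\tag{17}$$

**Combination.** The convex function $|{\bf q}|+|\xi|/4$ is at most $b$ at the vertices of $T_1$. Hence $|{\bf q}'-\mathrm M|\ge|\xi|/4$ in $T_1$, and likewise $|{\bf q}''-\mathrm M|\ge|\xi|/2$ in $T_2$. Furthermore $1+\cos\theta\ge2(\pi-\theta)^2/\pi^2$, and $-(\gamma+2)\ge0.227t^2$ on MK. Equations (12), (13), (15), (17) and the monotonicity in $\kappa$ now give

$$\sigma_\kappa\ge\epsilon|\xi|^4+\begin{cases}0.037\,[\min(\kappa,0.8)-\kappa_-]\,|\xi|^2&\text{in }T_1,\ \kappa\ge\kappa_-,\\ 0.056\,[\kappa_+-\max(\kappa,1.8)]\,|\xi|^2&\text{in }T_2,\ \kappa\le\kappa_+ .\end{cases}\tag{18}$$

Thus $\sigma_\kappa\ge0$ in the whole zone if and only if $\kappa_-\le\kappa\le\kappa_+$.

### C. Discrete chains and modulation along the chains

We return to Eq. (1). At $q_z=0$,

$$Q_\perp=\sigma_\kappa+(|W|-[W])+\big(R^{xx}(\mathrm M)-R(\mathrm M)\big)+\big(R(\mathrm M)-R({\bf q})\big).$$

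The matrix $R(\mathrm M)$ is diagonal, and the dominant nearest neighbors make $R^{xx}(\mathrm M)>R^{yy}(\mathrm M)$. The third term is therefore nonnegative.

For the last term we use $|\cos{\bf q}\cdot\omega-\cos\mathrm M\cdot\omega|\le(\xi\cdot\omega)^2/2$. By Eq. (6) and sixfold symmetry its norm is below $0.85\times10^{-4}|\xi|^2$. For $0.095\le\kappa\le1.88$, Eq. (18) gives $\sigma_\kappa\ge2.6\times10^{-4}|\xi|^2$. Hence

$$Q_\perp({\bf q},0)\ge10^{-4}|\xi|^2+(|W|-[W]).\tag{19}$$

Near $\Gamma$ a sharper bound is needed. Let $|{\bf q}|\le1$ and $\kappa\ge0.095$. The term $c_0$ of Eq. (8) contributes $c_0(1-2\hat q\hat q)$ to $[W]$, and the rest has norm at most $W({\bf q}')-c_0$. Thus

$$Q_\perp\ge2c_0\,\hat q\hat q+w+\kappa(\gamma+2)-W({\bf q}')-7\times10^{-4}.$$

The right side increases with $\kappa$. At $\kappa=0.095$, Eq. (12) gives $\sigma_\kappa({\bf q}')>0.057$, while $\kappa[\gamma({\bf q}')-\gamma({\bf q})]<10^{-4}$. So $Q_\perp\ge2c_0\hat q\hat q+0.05$, where $2c_0=2b-|{\bf q}|^2/4$. With $X=|{\bf q}|d$ and $X/\sinh X\le(1+X^2/6)^{-1}$ this implies

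$$Q_\perp({\bf q},0)\ge2b\frac X{\sinh X}\,\hat q\hat q+0.005\qquad(|{\bf q}|\le1).\tag{20}$$

For $q_z\ne0$ we sum layer by layer. Let $\bf p$ run over $\bf q$ plus the reciprocal lattice, and put $X=|{\bf p}|d$ and $y=1-\cos q_z$. The layer at height $nd\ne0$ contributes $Db\sum_{\bf p}Xe^{-|n|X}{\bf m}{\bf m}$, with ${\bf m}=(i\hat p,-\mathrm{sgn}\,n)$. Summing the geometric series gives

$$\frac{{\bf s}^\dagger(A_{{\bf q},q_z}-A_{{\bf q},0}){\bf s}}D=b\sum_{\bf p}X\,\frac{y\coth\frac X2\,(|\hat p\cdot{\bf s}|^2-|s^z|^2)\pm2\sin q_z\,\mathrm{Re}[(\hat p\cdot{\bf s})^*s^z]}{\cosh X-\cos q_z},\tag{21}$$

where the sign depends on the Fourier convention.

Maximizing a single term over $s^z$ bounds it by $2b(X/\sinh X)|\hat p\cdot{\bf s}|^2$. For $|{\bf q}|\le1$, the term ${\bf p}={\bf q}$ is therefore absorbed by Eq. (20). In all other terms we drop $-|s^z|^2$, replace $\cos q_z$ by 1 in the denominator, and use $|\sin q_z|\le\sqrt{2y}$.

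For ${\bf p}\ne{\bf q}$ we have $X\ge bd=1.519$, so that $X/(\cosh X-1)\le3.28Xe^{-X}$ and $\coth(X/2)\le1.561$. Discs of radius $b$ about the points $\bf p$ do not overlap. At most $(1+X/bd)^2$ of the points thus have $|{\bf p}|d\le X$, and partial summation gives $\sum_{{\bf p}\ne{\bf q}}Xe^{-X}<3.5$.

These terms contribute at most $65.1$ to the coefficient of $y|{\bf s}_\perp|^2$, and at most $41.7$ to that of $2\sqrt{2y}\,|{\bf s}_\perp||s^z|$. For $|{\bf q}|>1$, the term ${\bf p}={\bf q}$ adds at most $84.1$ and $17.4$.

Finally, $Q^{zz}({\bf q},0)\ge A/D-21$ for $0\le\kappa\le2.53$. Altogether,

$${\bf s}^\dagger Q{\bf s}\ge{\bf s}_\perp^\dagger\tilde Q\,{\bf s}_\perp+\Big(\frac{2J}D-150\Big)y|{\bf s}_\perp|^2-120\sqrt{2y}\,|{\bf s}_\perp||s^z|+\Big(\frac AD-21\Big)|s^z|^2 .\tag{22}$$

Here $\tilde Q=Q_\perp({\bf q},0)$ for $|{\bf q}|>1$, and $\tilde Q=0.005$ otherwise. Our assumptions give $(2J/D-150)(A/D-21)\ge7250>7200$. The last three terms are therefore at least $\epsilon(y|{\bf s}_\perp|^2+|s^z|^2)$.

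### D. Ground state

Let $\mathrm M_1,\mathrm M_2,\mathrm M_3$ be the three ordering vectors, ${\bf n}_i\perp\mathrm M_i$ the moment directions, and $\chi_i=e^{i\mathrm M_i\cdot\omega}=\pm1$. Near $\mathrm M_i$ the leading eigenvector of $[W]$ is ${\bf n}_i+O(|\xi|^2)$. For $0.095\le\kappa\le1.88$, Eqs. (19) and (22) thus give

$${\bf s}^\dagger Q{\bf s}\ge\epsilon\big[(|\xi|^4+q_z^2)|{\bf s}|^2+|{\bf s}-({\bf s}\cdot{\bf n}_i){\bf n}_i|^2\big]\tag{23}$$

near $(\mathrm M_i,0)$, and $Q\ge\epsilon$ elsewhere. By Eq. (18) the same holds for line dipoles on the closed interval $[\kappa_-,\kappa_+]$.

We now use the fixed spin length. Consider a block of $6\times6$ sites in two adjacent layers, or in one layer for line dipoles. Let $V$ be the space of patterns $\sum_i\chi_ia_i{\bf n}_i$ on the block, with real affine functions $a_i(\omega)$. Three facts are needed.

(i) *The only patterns of unit spins in $V$ are the six collinear ones.* We have $|{\bf s}|^2=\sum a_i^2+2\sum_{i<j}\chi_i\chi_ja_ia_j\,{\bf n}_i\cdot{\bf n}_j$, with ${\bf n}_i\cdot{\bf n}_j=\pm\frac12$. On each of the four sublattices this is a quadratic polynomial equal to 1 on a $3\times3$ grid, and hence identically. The four characters $1,\chi_i\chi_j$ are independent. So $\sum a_i^2=1$ and $a_ia_j=0$, which proves the claim.

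(ii) *For unit spins, the distance $\delta$ to the nearest collinear pattern is at most $C$ times the distance to $V$.* A vector of $V$ tangent to the unit-spin patterns at $\pm\chi_1{\bf n}_1$ satisfies $\sum_i\chi_ia_i\,{\bf n}_i\cdot{\bf n}_1=0$. It vanishes by the argument of (i). This gives the bound near the six patterns, and compactness gives it elsewhere.

(iii) *The squared distances to $V$, summed over all translates of the block, are at most $C\langle{\bf s},Q{\bf s}\rangle$.* The sum is a bounded, translation invariant quadratic form. On the block, $e^{i\xi\cdot\omega}$ is affine up to $O(|\xi|^2)$. The Fourier transform of the form is therefore bounded by a multiple of the bracket in Eq. (23).

Combining (ii), (iii) and Eq. (3), we obtain for every sample and every configuration

$$H+NS^2\lambda\ge\epsilon\sum_{\text{blocks in the sample}}\delta^2 .\tag{24}$$

For a collinear state in a large sample the Fourier weight concentrates at $(\mathrm M_i,0)$, so the left side is $o(N)$. The minimal energy per spin is therefore $-S^2\lambda$. Any configurations approaching this energy are arbitrarily close to a collinear state on all but a vanishing fraction of the blocks. In particular there is no other periodic ground state. This proves statement 1.

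For line dipoles Eq. (24) also holds at $\kappa_\pm$, where the curvature of $\sigma_\kappa$ at M vanishes in one direction. Changing $\kappa$ adds $(\kappa-\kappa_\pm)\langle{\bf s},(\gamma+2){\bf s}\rangle$ to $\langle{\bf s},Q{\bf s}\rangle$. Up to a surface term,

$$\langle{\bf s},(\gamma+2){\bf s}\rangle=2\sum_\triangle(1+{\bf s}_1\cdot{\bf s}_2+{\bf s}_2\cdot{\bf s}_3+{\bf s}_3\cdot{\bf s}_1),$$

where the sum runs over the upward triangles. Each summand vanishes in all six collinear states. It changes only in second order, because the scalar products are at their extreme values $\pm1$. Its magnitude is thus at most $C\delta^2$.

For sufficiently small $|\kappa-\kappa_\pm|$ the added term is absorbed by the right side of Eq. (24). The collinear states then remain the only ground states, although $Q$ has negative eigenvalues at incommensurate wave vectors. This proves statement 3. The argument is a lattice relative of the nonlinear interpolation inequalities of Ref. [9].

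The same estimates describe the small-$\kappa$ side of the line-dipole model. For $0\le\kappa\le1/12$, the function $W-\kappa\gamma$ on $\Gamma$M is concave in $\cos\theta$, with slope $1/3-4\kappa\ge0$ at $\Gamma$. By Eqs. (15) and (18), the supremum of $|W|-\kappa\gamma$ over the zone is then $b-6\kappa$. The ferromagnet attains it in samples elongated along the moments, and is a ground state.

The row sequence ↑↑↓↓ has $t=0$ and $\theta=\pi/2$, where $W=3.29135$. Comparing $3.29135-2\kappa$ with $b-6\kappa$ and $w+2\kappa$ shows that it lies below both the ferromagnet and the collinear state for $0.0841\le\kappa\le0.0855$. There is consequently no direct transition between these two. A similarly narrow interval appears in the Luttinger–Tisza analysis of antiferromagnetic chains [10].

### E. Stability of the spin waves

For moments along $x$, the bilinear Hamiltonian is the restriction of $\langle{\bf s},Q{\bf s}\rangle$ to the $y$ and $z$ components. It is strictly positive for $0.095\le\kappa\le1.88$ by Eq. (23). Since $Q$ is affine in $\kappa$, it remains to examine $\kappa=2.51$.

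By Eq. (22) it suffices to show $Q^{yy}({\bf q},0)>0$. This element differs by less than $7\times10^{-4}$ from

$$\Phi=w+\kappa(\gamma+2)+\mathrm{Re}W .$$

At fixed $t$, $\Phi$ is concave in $\cos\theta$, so its minimum lies at $\theta=0$ or $\pi$. Periodicity and reflection reduce both cases to $\theta=0$, $0<t\le2\pi$. There are three segments.

For $t\le\pi$ the point is equivalent to one on $\Gamma$F, where $|\xi|\ge b/2$. Equation (18) gives $\Phi>0.08$.

For $t\ge4\pi/3$ it is equivalent to one on MK, where $W\ge0$ and $\gamma\ge-3$. Hence $\Phi\ge w-\kappa>0.4$.

For $\pi\le t\le4\pi/3$ we use Eq. (8), with $r=3t^2/16\pi^2$ and $W=-\sum(-1)^nc_n$. Let

$$\Phi_2=w-c_0+c_1-c_2+\kappa(\gamma+2),$$

where $c_1=r^2(20.5206-21.2687r)$ and $c_2=r^5(21.875-21.801r)$. The bounds on $c_n$ give $\Phi\ge\Phi_2-2\times10^{-4}$. Derivatives with respect to $t$ satisfy $\gamma''\ge1.5$, $c_0''<0<c_1''$ and $c_2''<0.5$, so $\Phi_2''>3$. At $t=6\pi/5$, where $r=0.27$,

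$$\Phi_2=2.15248-0.85410\,\kappa,\qquad \Phi_2'=1.8071-0.7265\,\kappa .\tag{25}$$

For $\kappa=2.51$ this means $\Phi_2>0.0086$ and $|\Phi_2'|<0.017$. By convexity $\Phi>0.008$ on the whole segment, and the spin waves are stable.

For $\kappa\ge2.53$, Eq. (25) gives $\Phi_2<-0.008$ at the same point, while $\sum_{n\ge3}c_n<7\times10^{-4}$ there. Thus $Q^{yy}<0$ and the collinear state is unstable. This proves statement 2. The stability limit $J'_s$ obeys

$$-79.6\ \mathrm{mK}<J'_s<-78.9\ \mathrm{mK}.\tag{26}$$

## III. COMPARISON WITH EXPERIMENT

No new measurement or fit is reported. The parameters of Ref. [1] give $\kappa=0.79(4)$, well inside the range of statement 1. The conditions $J\ge6.3$ K and $A\ge1.6$ K are met by all the values discussed there, for which $A$ ranges from 3.3 to 9.0 K. The ground state is thus independent of the disputed size of the anisotropy.

At the reduced wave vector $(0.2,0,0)$ one has $r=0.04$, and two terms of Eq. (8) give $|W|=3.396$. Equation (9) then yields 0.166 meV for the domain with moments perpendicular to $\bf q$, and 0.117 meV for the other two. The measured energies are 0.175(5) meV and 0.118 meV [1].

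Let ${\bf q}\to0$ at an angle $\phi$ to the moments. Then $\mathrm{Re}W\to-b\cos2\phi$, and the two extreme values of the gap satisfy

$$\frac{E_\perp^2}{E_\parallel^2}=\frac{8\kappa+w+b}{8\kappa+w-b},\qquad E_\perp^2-E_\parallel^2=8S^2bD\,\big[A+(w-3\alpha)D\big].\tag{27}$$

The first relation does not contain $A$, and the second does not contain $J'$. Within linear spin wave theory, the jump at the zone center therefore determines the two parameters separately.

## IV. DISCUSSION AND CONCLUSION

The collinear order of CsNiF₃ has been shown to minimize the full classical Hamiltonian against all competitors, including incommensurate states, multiple-$\bf q$ states and modulations along the chains. The proved range extends down to $\kappa=0.095$, into the region assigned to the ferromagnet in Ref. [2].

The two earlier stability limits miss Eq. (26) for different reasons. The value $-92$ mK [1] corresponds to $\kappa=w$ and tests only the point K. The dipole tensor varies linearly there, and a mode displaced toward $\Gamma$ softens first. The value $-59$ mK [2] corresponds to $\kappa_+$, where the eigenvector that becomes favorable is polarized *along* the ordered moments. It modulates their length and is not a spin wave. This is also why, for line dipoles, the collinear state survives as the ground state beyond $\kappa_+$.

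Several questions remain open. The width of the extension beyond $\kappa_\pm$ has not been computed, and the extension is proved only for line dipoles. The point between $\kappa_+$ and 2.53 at which the collinear state ceases to be the global minimum is not known. All results concern classical spins and linear spin wave theory, so they do not explain the different anisotropy constants found above and below $T_N$.

## REFERENCES

[1] M. Baehr, M. Winkelmann, P. Vorderwisch, M. Steiner, C. Pich and F. Schwabl, arXiv:cond-mat/9608085.

[2] C. Pich and F. Schwabl, *Incommensurate phases in ferromagnetic spin-chains with weak antiferromagnetic interchain interaction*, arXiv:cond-mat/9705280.

[3] J. M. Luttinger and L. Tisza, Phys. Rev. **70**, 954 (1946).

[4] H. Shiba and N. Suzuki, J. Phys. Soc. Jpn. **51**, 3488 (1982).

[5] J. Fröhlich and T. Spencer, J. Stat. Phys. **24**, 617 (1981); A. Giuliani, J. Stat. Phys. **134**, 1059 (2009).

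[6] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (Dover, New York, 1965), Chaps. 9, 10 and 18.

[7] A. Weil, *Elliptic Functions according to Eisenstein and Kronecker* (Springer, Berlin, 1976).

[8] V. K. Tkachenko, Sov. Phys. JETP **23**, 1049 (1966).

[9] M. Chermisi, G. Dal Maso, I. Fonseca and G. Leoni, Indiana Univ. Math. J. **60**, 367 (2011); M. Cicalese, E. N. Spadaro and C. I. Zeppieri, Calc. Var. **41**, 127 (2011).

[10] M. Hummel, F. Schwabl and C. Pich, arXiv:cond-mat/9810402.
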